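\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\iprod}[2]{\langle #1,#2 \rangle}
\def\vol{{\rm Vol}}
\def\vrad{{\rm vrad}}
\def\diam{{\rm diam}}
\def\conv{{\rm conv}}
\def\eps{\varepsilon}

\begin{document}
\title{The Blaschke--Lebesgue Problem in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bodies of constant width $1$ are the ball-bodies fixed by the $c$-duality. We study the least volume radius $r_n$ of such a body in $\RR^n$, relative to the ball of the same width. We first prove that $r_n$ converges, answering a question of Schramm from 1988. We then solve the asymptotic Blaschke--Lebesgue problem for bodies with many hyperplane symmetries. If a body of constant width is invariant under a reflection group with $o(n)$ irreducible summands, then its relative volume radius is at least $0.8907\ldots-o(1)$. This constant is attained by the body of Arman, Bondarenko, Nazarov, Prymak and Radchenko. Both results are also proved on the sphere, for every width other than $\pi/2$. The value of the limit without a symmetry assumption is left open.
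\end{abstract}

\section{Introduction and preliminaries}\label{sec:first}

The $c$-dual of a set $X\subseteq\RR^n$ is $X^c=\bigcap_{x\in X}B(x,1)$, and sets of this form make up the class $\cS_n$ of ball-bodies; see \cite{AFclass} for the general theory. A nonempty bounded $K\in\cS_n$ and its dual have support functions related by
\begin{equation}\label{eq:dual}
h_K(u)+h_{K^c}(-u)=1,\qquad u\in S^{n-1},
\end{equation}
and $K=K^c$ holds exactly when $K$ has constant width $1$.

Upper bounds for the dual volume $\vol(X^c)$ come from symmetrization. Artstein-Avidan and Florentin \cite{AFsym} obtained them with Minkowski and Steiner symmetrizations, and Bezdek \cite{Bezdek} with two-point symmetrizations. These operations lead to the ball, and so give no lower bounds. The central question in that direction is the Blaschke--Lebesgue problem, which asks for the least volume of a body of constant width. Let $\kappa_n$ be the volume of the unit ball $B_2^n$, and put
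\[
\vrad(K)=\big(\vol(K)/\kappa_n\big)^{1/n},\qquad
r_n=\min\{2\,\vrad(K): K=K^c\subset\RR^n\}.
\]
The ball shows that $r_n\le1$. Schramm \cite{Schramm} proved that $r_n>\sqrt3-1=0.732\ldots$, which is the best published asymptotic lower bound we know of. Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} constructed bodies, invariant under permutations of the coordinates, which show that $r_n<0.891$ for large $n$. Hall, Prymak and Sujsuntinukul \cite{HPS} extended both bounds to the sphere. They record that in neither setting is the sequence known to converge; in $\RR^n$ this is \cite[Problem 2]{Schramm}.

We call a set in $\RR^n$ \emph{$k$-symmetric} if it is invariant under a finite group, generated by reflections in linear hyperplanes, for which $\RR^n$ is a sum of at most $k$ irreducible subspaces. Sets with the symmetries of the regular simplex are $1$-symmetric. Sets invariant under permutations of the coordinates are $2$-symmetric, and sets invariant under permutations inside each of $k$ blocks of coordinates are $2k$-symmetric. Our main result is the sharp lower bound for the dual volume of such sets.

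\begin{thm}\label{thm:main}
Fix $0<D\le1$ and let
\[
\rho(D)=\min_{0<a<1}\frac{1-aD/\sqrt2}{a\sqrt{1-a^2}} .
\]
If $X_n\subset\RR^n$ are nonempty compact $k_n$-symmetric sets of diameter at most $D$, and $k_n=o(n)$, then
\[
\liminf_{n\to\infty}2\,\vrad(X_n^c)\ge\rho(D).
\]
For $X_n=\{y\in\RR^n_+:|y|\le D/\sqrt2\}$ we have $2\,\vrad(X_n^c)\to\rho(D)$.

In particular, if $2\le k_n=o(n)$, then the minimum of $2\,\vrad(K)$ over all $k_n$-symmetric bodies $K\subset\RR^n$ of constant width $1$ tends to
\[
\rho(1)=0.8907\ldots
\]
\end{thm}

So the construction of \cite{ABNPR} has the optimal exponential rate among bodies with many reflections. The second result has no symmetry assumption.

\begin{thm}\label{thm:limit}
The limit $r_\infty=\lim_{n\to\infty}r_n$ exists. For every $n$, every body $K\subset\RR^n$ of constant width $1$ satisfies
\[
\vol(K)\ge 2^{-1/2}\,r_\infty^{\,n}\,\vol\big(\tfrac12B_2^n\big).
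\]
\end{thm}

We do not determine $r_\infty$. In particular, we do not decide whether bodies with few symmetries can bring it below $\rho(1)$.

Symmetric versions of these problems have been studied before. Campi, Colesanti and Gronchi \cite{CCG} solved the Blaschke--Lebesgue problem for bodies of revolution in $\RR^3$, and Gr\"unbaum's covering problem for symmetric configurations is treated in \cite{ABPR}. For Mahler's problem, bodies with many hyperplane symmetries were considered by Barthe and Fradelizi \cite{BF}.

Theorem \ref{thm:limit} is proved in Section \ref{sec:limit} by the tensor power trick. Section \ref{sec:key} contains the main step, an inequality for all convex bodies with many reflections. There we apply a two-point symmetrization to the partial sums of one normal vector of the body, rather than to the body itself. The volume is then estimated by the maximum entropy method, in the spirit of Barvinok and Hartigan \cite{BH}, together with an asymmetric form of Stam's inequality \cite{Stam}. Theorem \ref{thm:main} is deduced in Section \ref{sec:dualvol}, and the sphere is treated in Section \ref{sec:sphere}.

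We use three classical facts, see \cite{MMO}. Let $X$ have diameter at most $1$. First, by Jung's theorem $X$ lies in a ball of radius $1/\sqrt2$, so $X^c$ contains a ball of radius $1-1/\sqrt2$. Second, $X$ is contained in some body $K$ of constant width $1$, and then $K=K^c\subseteq X^c$. Third, if $X$ is invariant under a finite orthogonal group, then $K$ can be chosen invariant too, by taking the Minkowski average of its images. We write $x=x_+-x_-$ for the decomposition of a number or a vector into its positive and negative parts.

\section{Convergence of the minimal volume radius}\label{sec:limit}

The product of many copies of a body, suitably scaled, has the same diameter as the body. Its dual volume is controlled by a Laplace integral, and the following lemma compares such an integral with a single level set.

\begin{lem}\label{lem:laplace}
Let $F:\RR^n\to\RR$ be convex, with $F(x)\to\infty$ as $|x|\to\infty$ and $\min F<0$. Then for some $\lambda>0$,
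\[
\int_{\RR^n}e^{-\lambda F}\le n!\,(e/n)^n\,\vol\{F\le0\}.
\]
\end{lem}

\begin{proof}
Let $V(t)=\vol\{F\le t\}$. By the Brunn--Minkowski inequality $V^{1/n}$ is concave on $[\min F,\infty)$, and it is strictly increasing there. A tangent line at $0$ gives $h>0$ with $V(t)\le V(0)(1+t/h)_+^n$ for all $t$. For $\lambda=n/h$ we get
\[
\int_{\RR^n} e^{-\lambda F}=\int_\RR\lambda e^{-\lambda t}V(t)\,dt
\le V(0)\int_{-h}^\infty\lambda e^{-\lambda t}(1+t/h)^n\,dt=V(0)\,\frac{n!\,e^n}{n^n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $K=K^c\subset\RR^n$ and let $f(x)=\max_{y\in K}|x-y|$. Then $K=\{f\le1\}$, and $\min f<1$ by Jung's theorem. Let $\lambda$ be given by Lemma \ref{lem:laplace} for $F=f-1$.

Write $N=mn+\ell$ with $0\le\ell<n$. The set $X=m^{-1/2}K^m\times\{0\}\subset\RR^N$ has diameter $1$, so $r_N\le2\,\vrad(X^c)$. If the point $(m^{-1/2}x_1,\dots,m^{-1/2}x_m,x')$ lies in $X^c$, then $|x'|\le1$ and $\sum_jf(x_j)^2\le m$. By Cauchy--Schwarz, $\sum_jF(x_j)\le0$. Therefore
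\[
\vol(X^c)\le\kappa_\ell\,m^{-mn/2}\Big(\int_{\RR^n} e^{-\lambda F}\Big)^m
\le\kappa_\ell\,m^{-mn/2}\big(n!\,(e/n)^n\,\vol(K)\big)^m .
\]
Let $N\to\infty$ and use $\kappa_N^{1/N}\sim\sqrt{2\pi e/N}$. This gives
\[
\big(\limsup_{N\to\infty}r_N\big)^n\le c_n\,\big(2\,\vrad(K)\big)^n,\qquad
c_n=\kappa_n\Big(\frac n{2\pi e}\Big)^{n/2}\,n!\,\Big(\frac en\Big)^n .
\]
In Stirling's formula $\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{\mu(x)}$ the remainder $\mu$ is decreasing, so $c_n=\sqrt2\,e^{\mu(n)-\mu(n/2)}\le\sqrt2$. Thus $\limsup r_N\le2^{1/(2n)}r_n$ for every $n$, which proves both assertions.
\end{proof}

\section{Convex bodies with many reflections}\label{sec:key}

Constant width plays no role in this section. For a symmetric convex body $K$ we find a unit vector $u$ and a number $a\in(0,1)$ which govern two competing estimates. If $a$ is small, then every invariant set has a small support function at $u$, compared with its diameter. If $a$ is close to $1$, then $K$ has a large volume, compared with $h_K(u)$.

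\subsection{Products of symmetric groups}

Let $N_1,\dots,N_k\ge2$ be integers. Let $H$ be the subspace of $\RR^{N_1}\times\dots\times\RR^{N_k}$ on which the coordinates in each block sum to zero. The group $\Gamma=S_{N_1}\times\dots\times S_{N_k}$ acts on $H$ by permuting the coordinates inside the blocks. Put $N=\sum_jN_j$ and $d=\dim H=N-k$. Volumes and volume radii in this subsection are $d$-dimensional.

For each of the $d$ pairs $\alpha=(j,i)$ with $1\le i<N_j$, define the gap and the partial sum
\[
s_\alpha(x)=x_{j,i}-x_{j,i+1},\qquad P_\alpha(x)=x_{j,1}+\dots+x_{j,i}.
\]
We also set $P_{j,0}=P_{j,N_j}=0$. Summation by parts gives
\begin{equation}\label{eq:abel}
\iprod ux=\sum_\alpha P_\alpha(u)\,s_\alpha(x),\qquad u,x\in H.
\end{equation}
Let $\omega_\alpha\in H$ be the basis for which $x=\sum_\alpha s_\alpha(x)\,\omega_\alpha$. Vectors from different blocks are orthogonal, and
\begin{equation}\label{eq:gram}
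\iprod{\omega_{j,i}}{\omega_{j,i'}}=\min(i,i')-ii'/N_j .
\end{equation}
The Gram determinant of this basis is $\Delta=\prod_jN_j^{-1}$. The cone $\cW=\{x\in H: s_\alpha(x)\ge0\text{ for all }\alpha\}$ is a fundamental domain for $\Gamma$.

We need one estimate on the real line. It is a discrete, dual form of Stam's inequality, with different weights for increase and decrease. Its proof is in the appendix.

\begin{lem}\label{lem:stam}
Let $p,q>0$ with $p+q=1$, and let $\nu\ge2$ be an integer. There are numbers $g_1>\dots>g_\nu$ such that
\[
\sum_i(g_i)_+^2\le4p^3\nu,\qquad\sum_i(g_i)_-^2\le4q^3\nu,
\]
and
\[
\prod_{i=1}^{\nu-1}(g_i-g_{i+1})\ge(3e\nu)^{-2}\Big(\frac{\sqrt{2\pi e}}{\nu}\Big)^{\nu-1}.
\]
\end{lem}

\begin{prop}\label{prop:key}
For all $r_0,\eps\in(0,1)$ there is $L$ with the following property. Suppose that $N_j\ge L$ for all $j$, and let $K\subset H$ be a $\Gamma$-invariant convex body with $r_0B_H\subseteq K\subseteq B_H$, where $B_H$ is the unit ball of $H$. Then there are a unit vector $u\in H$ and a number $a\in(0,1)$ such that
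\begin{enumerate}
\item[(i)] $h_Y(u)\le \dfrac{a}{\sqrt2}\,\diam(Y)$ for every nonempty compact $\Gamma$-invariant $Y\subset H$;
\item[(ii)] $\vrad(K)\ge(1-\eps)\,\dfrac{h_K(u)}{2a\sqrt{1-a^2}}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the direction $u$.} Let $m$ maximize $\prod_\alpha s_\alpha$ over $K\cap\cW$, and write $m_\alpha=s_\alpha(m)>0$. Since $m$ is interior to $\cW$, the gradient of $\sum_\alpha\log s_\alpha$ at $m$ is an outer normal of $K$ at $m$. Let $u$ be this gradient, normalized to length $1$, and let $U_\alpha=P_\alpha(u)$. By \eqref{eq:abel},
\begin{equation}\label{eq:lagrange}
U_\alpha\,m_\alpha=c\quad\text{for all }\alpha,\qquad\text{where } c=\iprod um/d=h_K(u)/d>0 .
\end{equation}
If $\tau$ transposes the coordinates $(j,i)$ and $(j,i+1)$, then $\tau m\in K$, and hence $0\le\iprod u{m-\tau m}=s_{j,i}(u)\,m_{j,i}$. Thus $u\in\cW$. In each block, therefore, the sequence $U_{j,0},\dots,U_{j,N_j}$ is concave, vanishes at both ends and is positive in between.

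\medskip
\emph{Step 2: symmetrizing the partial sums.} Consider a block of size $\nu=N_j$, and drop the index $j$. Define
\[
V_i=\begin{cases}\max(U_i,U_{\nu-i}),& i\le\nu/2,\\ \min(U_i,U_{\nu-i}),& i\ge\nu/2.\end{cases}
\]
This is a rearrangement of $(U_i)$. Sorting two pairs of numbers does not increase the Euclidean distance between them, so $\sum_i(V_i-V_{i-1})^2\le\sum_i(U_i-U_{i-1})^2$. Summed over all blocks, the right hand side equals $|u|^2=1$. Define $a,b\ge0$ by
\[
a^2=\sum_{j,i}(V_{j,i}-V_{j,i-1})_+^2,\qquad b^2=1-a^2 .
\]
Then $\sum_{j,i}(V_{j,i}-V_{j,i-1})_-^2\le b^2$. Each sequence $(V_i)$ both rises and falls, so $0<a<1$.

To prove (i), let $Q_i=\max\{V_{i'}:i'\le\min(i,\nu-i)\}$ in each block. Then $Q_i=Q_{\nu-i}\ge U_i$ and $Q_0=0$. For $1\le i\le\nu/2$ we have $0\le Q_i-Q_{i-1}\le(V_i-V_{i-1})_+$. Consequently the vector $v\in H$ with partial sums $Q_\alpha$ satisfies $|v|^2\le2a^2$.

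Since $u\in\cW$, the maximum of $\iprod u\cdot$ over $Y$ is attained at some $y\in Y\cap\cW$. Let $y'\in Y$ be obtained from $y$ by reversing each block. Then $s_{j,i}(y')=-s_{j,N_j-i}(y)$, so the symmetry of $Q$ gives $\iprod v{y'}=-\iprod vy$. Using \eqref{eq:abel} and $s_\alpha(y)\ge0$, we obtain
\[
h_Y(u)=\iprod uy\le\iprod vy=\tfrac12\iprod v{y-y'}\le\frac a{\sqrt2}\,\diam(Y).
\]

\emph{Step 3: the product of the gaps.} Apply Lemma \ref{lem:stam} in each block, with $p=b^2$ and $q=a^2$, and put $w_{j,i}=g_{j,i}-g_{j,i+1}$. Summation by parts and Cauchy--Schwarz give
\[
\sum_\alpha V_\alpha w_\alpha=\sum_{j,i}(V_{j,i}-V_{j,i-1})\,g_{j,i}
\le2\sqrt N\,(a\,b^3+b\,a^3)=2ab\sqrt N .
\]
By the inequality of arithmetic and geometric means, $\prod V_\alpha w_\alpha\le(2ab\sqrt N/d)^d$. Since $\prod V_\alpha=\prod U_\alpha$, it follows from \eqref{eq:lagrange} that
\[
\prod_\alpha m_\alpha\ge\Big(\frac{h_K(u)}{2ab\sqrt N}\Big)^d\prod_\alpha w_\alpha .
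\]
Inserting the product bound of Lemma \ref{lem:stam}, and using $N_j!\ge(N_j/e)^{N_j}$, we get
\begin{equation}\label{eq:product}
|\Gamma|\,\sqrt\Delta\;e^d\prod_\alpha m_\alpha\ge
\Big(\frac{h_K(u)}{2ab}\Big)^d\Big(\frac{2\pi e}N\Big)^{d/2}\prod_j\frac1{e\,(3eN_j)^2}.
\end{equation}

\emph{Step 4: no gap is large.} Consider again a block of size $\nu$. Let $m^j$ be the component of $m$ in it, let $U^*=\max_iU_i$, and put $\ell_i=\min(i,\nu-i)$ and $i_0=\lfloor\nu/2\rfloor$. From \eqref{eq:gram} we have $|\omega_i|^2\le\ell_i$, $|\omega_{i_0}|\le\sqrt\nu/2$ and $\iprod{\omega_i}{\omega_{i_0}}\ge\ell_i/3$. Also $m_i\ge c/U^*$ and $\sum_i\ell_i\ge\nu^2/6$. Hence
\[
\frac{\sqrt\nu}2\,|m^j|\ge\iprod m{\omega_{i_0}}=\sum_im_i\iprod{\omega_i}{\omega_{i_0}}\ge\frac{c\,\nu^2}{18\,U^*},
\]
that is, $c/U^*\le9|m^j|\nu^{-3/2}$. Concavity gives $U_i\ge U^*\ell_i/\nu$, and so $m_i=c/U_i\le9|m^j|/(\sqrt\nu\,\ell_i)$. Since $\sum_i1/\ell_i\le2(1+\log\nu)$ and $\sum_j|m^j|^2\le1$, we conclude that
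\begin{equation}\label{eq:variance}
\sum_\alpha m_\alpha^2|\omega_\alpha|^2\le\eta^2,\qquad\text{where }\eta^2=162\,\frac{1+\log L}L .
\end{equation}

\emph{Step 5: the volume.} Let $E_\alpha$ be independent exponential random variables of mean $1$, and let $Z=\sum_\alpha m_\alpha E_\alpha\omega_\alpha\in\cW$. By \eqref{eq:variance}, $\EE|Z-m|^2\le\eta^2$. Chebyshev's inequality shows that, with probability at least $1/2$, both
\[
|Z-m|\le2\eta\qquad\text{and}\qquad\sum_\alpha E_\alpha\ge d-2\sqrt d .
\]
The first inequality puts $Z$ in $K+2\eta B_H\subseteq(1+2\eta/r_0)K$. The second says that the density of $Z$ at the sampled point is at most $e^{-d+2\sqrt d}/(\sqrt\Delta\prod m_\alpha)$. Adding up the $|\Gamma|$ images of $\cW$, we find
\[
(1+2\eta/r_0)^d\,\vol(K)\ge\tfrac12\,e^{-2\sqrt d}\;|\Gamma|\,\sqrt\Delta\;e^d\prod_\alpha m_\alpha .
\]
Combine this with \eqref{eq:product} and with $\kappa_d\le(2\pi e/d)^{d/2}$, and take $d$-th roots. As $L\to\infty$, the quantities $\eta$, $1/d$, $N/d-1$ and $d^{-1}\sum_j\log(3eN_j)$ all tend to $0$, uniformly in the choice of the blocks. This proves (ii).
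\end{proof}

\subsection{General reflection groups}

A large irreducible reflection group contains a large symmetric group, and a few dimensions can be discarded at little cost. This gives the form of Proposition \ref{prop:key} which is used below.

\begin{cor}\label{cor:key}
Let $G_n$ be finite reflection groups on $\RR^n$ with $k_n=o(n)$ irreducible summands. Let $K_n$ be $G_n$-invariant convex bodies, each containing a ball of a fixed radius $r_0\in(0,1)$ and contained in a ball of radius $1$. Then for large $n$ there are $u_n\in S^{n-1}$ and $a_n\in(0,1)$ such that $h_Y(u_n)\le a_n\diam(Y)/\sqrt2$ for every nonempty compact $G_n$-invariant set $Y$, and
\[
\vrad(K_n)\ge(1-o(1))\,\frac{h_{K_n}(u_n)}{2a_n\sqrt{1-a_n^2}} .
\]
\end{cor}

\begin{proof}
Fix $\eps\in(0,1)$, and take $L\ge9$ as in Proposition \ref{prop:key}. By the classification of finite reflection groups \cite[Chapter 2]{Humphreys}, an irreducible factor of $G_n$ of rank $\nu\ge L$ has type $A_\nu$, $B_\nu$ or $D_\nu$. It therefore contains a reflection subgroup of type $A_{\nu-1}$. This subgroup acts on a subspace of dimension $\nu-1$ as $S_\nu$ acts on the vectors with zero sum, and fixes the orthogonal complement. Taking these subgroups for all factors of rank at least $L$, we obtain $\Gamma\subseteq G_n$ and $H\subset\RR^n$ as in the previous subsection. The codimension $\ell=n-d$ of $H$ satisfies $1\le\ell\le k_nL$.

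Let $K'$ be the orthogonal projection of $K_n$ to $H$. It is $\Gamma$-invariant, and $0$ is the only fixed point of $\Gamma$ in $H$. Averaging the centers of the two balls over $\Gamma$ gives $r_0B_H\subseteq K'\subseteq B_H$. Apply Proposition \ref{prop:key} to $K'$. Projection to $H$ preserves support functions at $u\in H$ and does not increase diameters, so the bound on $h_Y$ follows from (i).

Let $t=\ell/n$. If $B(x_0,r_0)\subseteq K_n$, then $K_n$ contains $(1-t)K_n+tB(x_0,r_0)$. By Fubini's theorem,
\[
\vol(K_n)\ge(1-t)^d\,\vol(K')\,(tr_0)^\ell\kappa_\ell .
\]
Since $\kappa_n\le\kappa_d\kappa_\ell$ and $\vrad(K')\le1$, we get $\vrad(K_n)\ge(1-t)(tr_0)^t\,\vrad(K')$. Here $t\to0$ as $n\to\infty$. Letting $\eps$ tend to $0$ slowly with $n$ completes the proof.
\end{proof}

\section{The dual volume of symmetric sets}\label{sec:dualvol}

The lower bound in Theorem \ref{thm:main} now follows by applying the two halves of Corollary \ref{cor:key} to a ball-body and to its dual. For the matching upper bound we use the following computation. It is a variant of the orthant-by-orthant estimate in \cite{ABNPR}.

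\begin{lem}\label{lem:orthants}
Let $a,b,h>0$ with $a^2+b^2=1$. Then
\[
\vol\{x\in\RR^n: a|x_-|+b|x_+|\le h\}\le(n+1)\,\kappa_n\Big(\frac h{2ab}\Big)^n .
\]
\end{lem}

\begin{proof}
Consider an orthant with $i$ negative coordinates. In it, the set is a $2^{-n}$ fraction of the convex hull of two orthogonal balls, of dimensions $i$ and $n-i$ and of radii $h/a$ and $h/b$. This convex hull has volume $\binom ni^{-1}\kappa_i\kappa_{n-i}(h/a)^i(h/b)^{n-i}$. The total volume is therefore
\[
\Big(\frac h{2ab}\Big)^n\sum_{i=0}^n\kappa_i\kappa_{n-i}\,b^ia^{n-i}.
\]
Each term of the sum is at most $\kappa_n$, because $bB_2^i\times aB_2^{n-i}\subseteq B_2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=X_n^c$. We first note that $K^c=X_n^{cc}$ has diameter at most $D$. Balls of radius $D\le1$ belong to $\cS_n$, so such a ball contains $K^c$ whenever it contains $X_n$. Hence $K^c\subseteq B(x,D)$ for all $x\in X_n$. This means that $X_n\subseteq B(y,D)$ for all $y\in K^c$, and hence $K^c\subseteq B(y,D)$.

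The body $K$ lies in a unit ball and contains a ball of radius $1-1/\sqrt2$. Both $K$ and $-K^c$ are invariant under the group of $X_n$. Take $u$ and $a$ from Corollary \ref{cor:key}. By \eqref{eq:dual},
\[
h_K(u)=1-h_{-K^c}(u)\ge1-aD/\sqrt2 ,
\]
and so $2\,\vrad(K)\ge(1-o(1))\rho(D)$.

Next let $X_n=\{y\in\RR^n_+:|y|\le D/\sqrt2\}$. This set is $2$-symmetric. Its diameter is at most $D$, since its points have nonnegative scalar products. We claim that every $x\in X_n^c$ satisfies
\[
|x_+|^2+\big(|x_-|+D/\sqrt2\big)^2\le1+2/\sqrt n .
\]
If $x_-\ne0$, the left hand side is $|x-y|^2$ for $y=(D/\sqrt2)\,x_-/|x_-|\in X_n$. If $x_-=0$, use $y=(D/\sqrt2)e_i$, where $x_i$ is the smallest coordinate of $x$; it satisfies $x_i\le|x|/\sqrt n\le1/\sqrt n$. By Cauchy--Schwarz, whenever $a^2+b^2=1$,
\[
a|x_-|+b|x_+|\le(1+2/\sqrt n)^{1/2}-aD/\sqrt2 .
\]
Lemma \ref{lem:orthants}, with the minimizing $a$, gives $\limsup2\,\vrad(X_n^c)\le\rho(D)$.

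Finally take $D=1$. A symmetric body of constant width is its own dual, so the lower bound applies to it. The set $X_n$ above is contained in a permutation-invariant body of constant width $1$, and that body lies in $X_n^c$. This gives the last assertion. The minimum defining $\rho(1)$ is attained at the root $a=0.8442\ldots$ of $a^3-2\sqrt2\,a^2+\sqrt2=0$.
\end{proof}

\begin{rem}\rm
The body of \cite{ABNPR}, scaled to width $1$, is permutation-invariant and contains the set $X_n$ above. Its relative volume radius therefore tends to $\rho(1)$. By Theorem \ref{thm:limit}, this body is asymptotically optimal among \emph{all} bodies of constant width if and only if
\[
\vol(K)\ge2^{-1/2}\rho(1)^n\,\vol(\tfrac12B_2^n)
\]
holds for every body of constant width $1$ in every dimension. A single counterexample, in any dimension, would give an exponential improvement in all large dimensions.
\end{rem}

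\section{Bodies of constant width on the sphere}\label{sec:sphere}

Let $\sigma$ be the uniform probability measure on $S^n\subset\RR^{n+1}$. For $K\subseteq S^n$ let $K^*=\{y\in S^n:\iprod xy\ge0\text{ for all }x\in K\}$. We use two known facts; see \cite{HPS} for them and for the original references. For $v<\pi/2$, a set has constant width $v$ if and only if it is the intersection of the caps of radius $v$ centered at its points. If $K$ has constant width $w$, then $K^*$ has constant width $\pi-w$. By the first fact and Zorn's lemma, every set of diameter at most $v<\pi/2$ lies in a body of constant width $v$.

Fix $w\in(0,\pi)$ with $w\ne\pi/2$. Put $v=\min(w,\pi-w)$ and $R=\min(w,\pi/2)$, and define $\theta\in(0,R)$ by $\cos^2\theta=\cos v$.

\begin{thm}\label{thm:sphere}
Let $s_n(w)$ be the infimum of $\sigma(K)^{1/n}$ over the bodies $K\subset S^n$ of constant width $w$.
\begin{enumerate}
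\item[(a)] The sequence $s_n(w)$ converges.
\item[(b)] If $3\le k_n=o(n)$, then the same infimum over the $k_n$-symmetric bodies tends to
\[
\tau(w)=\min_{0<a<1}\frac{\sin\big(R-\arcsin(a\sin\theta)\big)}{2a\sqrt{1-a^2}} .
\]
For $w>\pi/2$ this equals $\frac12\big(1+\sqrt{-\cos w}\,\big)$.
\end{enumerate}
\end{thm}

The relative effective radius of \cite{HPS} is $s_n(w)/\sin(w/2)+o(1)$, so (a) answers the question raised there for these widths. In (b) the extremal bodies are the ones constructed in \cite{HPS}.

We start with some notation. For $K$ of constant width $w$, let $V=K$ if $w<\pi/2$, and $V=K^*$ otherwise. Then $V$ has constant width $v$, and the cone over $K$ is $\{F\le0\}$, where
\[
F(x)=|x|\cos R-\min_{y\in V}\iprod xy .
\]
The function $F$ is convex, positively homogeneous and $2$-Lipschitz. Every $z\in\conv V$ has $|z|^2\ge\cos v$. If $e$ is the direction of the shortest such $z$, then $\iprod ey\ge\cos\theta$ on $V$. Hence, with $\delta=\cos\theta-\cos R>0$,
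\begin{equation}\label{eq:inball}
F\le-\delta/2\quad\text{on }B(e,\delta/4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(a)]
Let $d=n+1$ and let $\gamma$ be the standard Gaussian measure on $\RR^d$. Constants in this proof depend only on $w$. The function $G(t)=\gamma\{F\le t\}$ is log-concave, and $G(0)=\sigma(K)$. By \eqref{eq:inball}, $F\le-1$ on the ball of radius $\sqrt d$ centered at $(4\sqrt d/\delta)e$, so $G(-1)\ge e^{-C_1d}$. The right derivative $\lambda$ of $\log G$ at $0$ therefore satisfies $0<\lambda\le C_1d$, and $G(t)\le G(0)e^{\lambda t}$ for all $t$.

Let $T=C_2d$ with $C_2\ge32C_1$ large, and split the integral
\[
\int e^{-\lambda F}d\gamma=\int_\RR\lambda e^{-\lambda t}G(t)\,dt
\]
into three parts. The range $t\ge0$ contributes at most $G(0)(1+\log(1/G(0)))$, since $G(t)\le\min(1,G(0)e^{\lambda t})$. The range $-T\le t\le0$ contributes at most $\lambda TG(0)$. Since $|F(x)|\le2|x|$, the range $t\le-T$ contributes at most
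\[
\int_{|x|\ge T/2}e^{2\lambda|x|}\,d\gamma\le\int_{|x|\ge T/2}e^{|x|^2/8}\,d\gamma\le2^{d/2}e^{-T^2/32}\le G(0).
\]
Altogether $\int e^{-\lambda F}d\gamma\le C_3d^2\sigma(K)$.

Now write $N+1=md+\ell$ with $0\le\ell<d$. The set $m^{-1/2}V^m\times\{0\}\subset S^N$ has diameter at most $v$, so it lies in a body $V'$ of constant width $v$. Let $K'=V'$ if $w<\pi/2$, and $K'=(V')^*$ otherwise. Then $K'$ has constant width $w$. Every point $x=(x_1,\dots,x_m,x')$ of the cone over $K'$ satisfies
\[
\sum_j\min_{y\in V}\iprod{x_j}y\ge\sqrt m\,|x|\cos R\ge\sum_j|x_j|\cos R,
\]
that is, $\sum_jF(x_j)\le0$. Hence $\sigma(K')\le(C_3d^2\sigma(K))^m$, and $\limsup_Ns_N(w)\le(C_3d^2\sigma(K))^{1/d}$. Taking the infimum over $K$ and the lower limit in $n$ finishes the proof.
\end{proof}

For part (b) we need a substitute for \eqref{eq:dual}. It is well known, and we include the short proof.

\begin{lem}\label{lem:parallel}
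Every point of $V^*$ lies within angular distance $\pi/2-R$ of $K$.
\end{lem}

\begin{proof}
For $w>\pi/2$ we have $V^*=K$. Let $w<\pi/2$. The cone over $K$ is dual to the compact convex set $\conv K+(\cos w)B_2^{n+1}$, which does not contain the origin. So every $y\in K^*$ is a positive multiple of a point of $B(z,\cos w)$, for some $z\in\conv K$. Let $\alpha=\arccos(\cos w/|z|)\le w$. The angle between $y$ and $z$ is at most $\pi/2-\alpha$. All $x\in K$ satisfy $\iprod xz\ge\cos w$, and so lie within distance $\alpha$ of $z/|z|$. Therefore $K$ contains the cap of radius $w-\alpha$ about $z/|z|$, and $y$ is within distance $\pi/2-w$ of this cap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(b)]
Let $\widehat K=\{x:|x|\le1,\ F(x)\le0\}$. Then $\vrad(\widehat K)^{n+1}=\sigma(K)$, and $\widehat K$ contains $B(e/2,\delta/8)$ by \eqref{eq:inball}. If $K$ is $k_n$-symmetric, apply Corollary \ref{cor:key} to $\widehat K$ to obtain $u$ and $a$, and let $\beta=\arcsin(a\sin\theta)$. The invariant set $-V$ has Euclidean diameter $2\sin(v/2)=\sqrt2\sin\theta$, so $h_{-V}(u)\le\sin\beta$.

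By Moreau's decomposition, $u=u_1+u_2$ with $u_1\perp u_2$, where $u_1$ lies in the cone over $V^*$ and $u_2$ lies in the cone over $-V$. Since $|u_2|^2=\iprod u{u_2}\le|u_2|\sin\beta$, the point $u$ is within distance $\beta$ of $V^*$. By Lemma \ref{lem:parallel} it is within distance $\beta+\pi/2-R$ of $K$. Thus $h_{\widehat K}(u)\ge\sin(R-\beta)$, and Corollary \ref{cor:key} gives $\vrad(\widehat K)\ge(1-o(1))\tau(w)$.

For the upper bound, it is shown in \cite[Section 3]{HPS} that
\[
M_v=\{(x_0,x)\in S^n: x_0\cos\theta-|x_-|\sin\theta\ge\cos v\}
\]
has constant width $v$. It is $3$-symmetric. It contains $(1,0)$ and the points $(\cos\theta,y\sin\theta)$ for all unit vectors $y\in\RR^n_+$. Take $K=M_v$ if $w<\pi/2$, and $K=M_v^*$ otherwise. In both cases every $(x_0,x)\in K$ satisfies $x_0\cos\theta-|x_-|\sin\theta\ge\cos R$.

Let $a,b>0$ with $a^2+b^2=1$, and let $\beta=\arcsin(a\sin\theta)$. On $S^2$, the point $(\cos\theta,-\sin\theta,0)$ is at distance at most $R$ from $(x_0,|x_-|,|x_+|)$, and at distance $\pi/2+\beta$ from $(0,a,b)$. The triangle inequality gives $a|x_-|+b|x_+|\le\sin(R-\beta)$ on $K$, and hence on $\widehat K$. By Lemma \ref{lem:orthants},
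\[
\vol(\widehat K)\le2(n+1)\,\kappa_n\Big(\frac{\sin(R-\beta)}{2ab}\Big)^n ,
\]
so $\limsup\sigma(K)^{1/n}\le\tau(w)$.

Finally, for $R=\pi/2$ we have $\cos^2\beta/(a^2b^2)=a^{-2}+b^{-2}\cos^2\theta$. The minimum of this expression is $(1+\cos\theta)^2$, which gives the stated formula.
\end{proof}

\section*{Appendix}

Here we prove the one-dimensional estimate used in Step 3 of Proposition \ref{prop:key}. The numbers $g_i$ are local averages of the quantile function of a distribution made of two half-Gaussians with different variances.

\begin{proof}[Proof of Lemma \ref{lem:stam}]
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$. The function $I$ is concave, it increases on $[0,1/2]$, and $(\Phi^{-1})'=1/I$. On $(0,1)$ define
\[
g(t)=\begin{cases}-2p\,\Phi^{-1}\big(\frac t{2p}\big),& t\le p,\\[2pt] 2q\,\Phi^{-1}\big(\frac{1-t}{2q}\big),& t\ge p,\end{cases}
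\qquad
W(t)=\begin{cases}I\big(\frac t{2p}\big),& t\le p,\\[2pt] I\big(\frac{1-t}{2q}\big),& t\ge p.\end{cases}
\]
Then $g(p)=0$ and $g'=-1/W$. Changing variables to a standard Gaussian, we find
\[
\int_0^1g_+^2=4p^3,\qquad\int_0^1g_-^2=4q^3,\qquad\int_0^1\log\frac1W=\frac12\log(2\pi e).
\]
Let $g_i$ be the mean of $g$ over $[(i-1)/\nu,\,i/\nu]$. The first two bounds of the lemma follow from Jensen's inequality.

Let $T_i(t)=(1-|\nu t-i|)_+$. For $1\le i<\nu$ we have $\int T_i=1/\nu$ and $g_i-g_{i+1}=\int T_i/W>0$. Jensen's inequality gives
\[
\log\big(\nu(g_i-g_{i+1})\big)\ge\nu\int_0^1T_i\log\frac1W .
\]
We sum over $i$. The sum of the $T_i$ equals $1$ on $[1/\nu,1-1/\nu]$, and $\log(1/W)>0$ everywhere. Writing $\ell(t)=\min(t,1-t)$, we also have $W(t)\ge I(\ell(t)/2)\ge\ell(t)/3$, by the monotonicity and concavity of $I$. Therefore
\begin{align*}
\sum_{i=1}^{\nu-1}\log\big(\nu(g_i-g_{i+1})\big)
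&\ge\frac\nu2\log(2\pi e)-2\nu\int_0^{1/\nu}\log\frac3t\,dt\\
&=\frac\nu2\log(2\pi e)-2\log(3e\nu),
\end{align*}
which implies the third bound.
\end{proof}

\end{document}
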